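\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\defof}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator\ec{ec}
\DeclareMathOperator\rk{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The Codimension of a Random Matroid Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}
A dimension count suggests that one can force about $d=(k-1)(n-k-1)$ Pl\"ucker coordinates on $G(k,n)$ to vanish while keeping all the others nonzero. We prove that this is almost always so when $k$ and $n-k$ grow linearly with $n$. For every $m\le d-2$, almost every matroid of rank $k$ on $n$ elements with $m$ nonbases is realizable over $\C$, and its matroid variety has a component of exactly Ford's expected codimension. Realizability almost always fails after $O(n\log n)$ more nonbases, so the count locates a sharp threshold. For $k=\lfloor n/2\rfloor$ this proves, to within a single nonbasis, Nelson's conjecture that almost all matroids with $d-1$ nonbases are representable.

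\tableofcontents

\section{Introduction}
Pick $m$ Pl\"ucker coordinates on the complex Grassmannian $G(k,n)$, and ask for a point where these vanish and no others do. If there is one, the chosen coordinates are the \defof{nonbases} of a realizable matroid $M$, and the closure of the set of all such points is the \defof{matroid variety} $X(M)$. Ford \cite{ford} attached to every matroid an \defof{expected codimension} $\ec(M)$, and showed that it equals the codimension of $X(M)$ when $M$ is a positroid. If no two nonbases share $k-1$ elements, then $\ec(M)$ is simply $m$. Rescaling the columns of a matrix accounts for $n-1$ dimensions of $G(k,n)$, so there ought to be room for
\[d=(k-1)(n-k-1)\]
conditions in all.

An individual matroid can defeat this count. In $G(3,9)$, where $d=10$, the nine collinearities of the Pappus configuration cut out a variety of codimension only 8, and if we ask for eight of them without the ninth we get nothing at all. Mn\"ev's universality theorem \cite{mnev} shows that far worse can happen. The question in this paper is whether the count is right for a \emph{typical} matroid.

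The usual way to justify such a count is to place the $n$ points in $\PP^{k-1}$ one at a time. Liwski and Mohammadi \cite{lm} carry this out for inductively connected elementary split matroids. It doesn't work in the typical case. If $k=n/2$ and $m$ is near $d$, then whichever point comes last has to lie on about $n^2/8$ hyperplanes, and it has fewer than $n/2$ degrees of freedom. In fact the method already breaks down at $m=2n$. A different construction, due to Nelson and van der Pol \cite{nvdp}, allows at most $k$ nonbases. Nor is it enough to observe that $m$ hyperplane sections of $G(k,n)$ must meet, since setting $O(\log n)$ columns to zero typically kills all $m$ coordinates for a useless reason.

Our main result is that the count is nevertheless right.

\begin{thm}
\label{thm:main}
For each $\varepsilon>0$ there is a constant $C$ with the following property. Let $\varepsilon n\le k\le(1-\varepsilon)n$ and $m\le n^3$, and choose $M$ uniformly among the matroids of rank $k$ on $[n]$ with exactly $m$ nonbases. Then, with probability tending to 1 as $n\to\infty$, we have $\ec(M)=m$ and:
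\begin{enumerate}
\item If $m\le d-2$, then $M$ is realized by a point of $G(k,n)$ at which its $m$ Pl\"ucker hyperplanes meet transversally. In particular, $X(M)$ has a component of codimension $\ec(M)$.
\item Every component of $X(M)$ has codimension between $\ec(M)-Cn\log n$ and $\ec(M)$.
\item If $m\ge d+Cn\log n$, then $M$ is not realizable over $\C$.
\end{enumerate}
\end{thm}

The substance is in part (1). The other two parts come from a standard count of zero patterns, in the manner of \cite{rbg}.

Nelson \cite{nelson} proved that there are at most $2^{n^3/4}$ representable matroids on $[n]$ for $n\ge12$. Guided by the same dimension count, he conjectured \cite[4.1]{nelson} that almost all matroids of rank $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ with $d-1$ nonbases are representable, and that these make up almost all representable matroids. Theorem \ref{thm:main} proves the first assertion with $d-2$ in place of $d-1$. We don't reach $d-1$ itself; the obstacle is described at the end of Section \ref{sec:lift}. In the middle rank, the following immediate consequence is within a factor of $2^n$ of Nelson's conjectured count.

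\begin{cor}
For $\varepsilon n\le k\le(1-\varepsilon)n$, the number of matroids of rank $k$ on $[n]$ that are realizable over $\C$ is at least $(1-o(1))\binom{\binom nk}{d-2}$.
\end{cor}

We find our realizations by way of a finite field $\F_q$ with $q\approx n^{20}$. A second moment argument shows that $d-2$ random Pl\"ucker equations have about $q^2$ nondegenerate solutions there. This strategy, and the device of choosing a solution before choosing the equations, come from the study of random constraint satisfaction problems \cite{am,aco}. It requires good control of the pairs of configurations whose nonbases are correlated, which we obtain in Sections \ref{sec:energy}--\ref{sec:rigid}. None of these solutions realizes $M$, since each has exponentially many unwanted nonbases. In Section \ref{sec:lift} we lift them to characteristic zero and use the complex Szemer\'edi--Trotter theorem to show that all the unwanted nonbases disappear.

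We write $[n]=\{1,\ldots,n\}$ and $N=\binom nk$. For a matrix $A$, we write $a_e$ for column $e$, $A_S$ for the submatrix with columns $S$, and $p_S$ for its determinant. The number $\varepsilon$ is fixed throughout, $n$ is large, and logarithms are natural. The positive constants $c,c_0,c_1,C_0$, and all estimates written with $O$ or $o$, depend only on $\varepsilon$. Note that $e^{cn}\le N\le2^n$. ``Almost all'' means all but a fraction $o(1)$.

\section{Sparse Paving Matroids and Their Varieties}
\subsection{The Expected Codimension}

A family of $k$-subsets of $[n]$, no two of which share $k-1$ elements, is always the family of nonbases of a matroid. These matroids are called \defof{sparse paving}, and each of their nonbases is both a circuit and a hyperplane. Since $N$ is exponentially large, $m\le n^3$ independent uniform $k$-sets $S_1,\ldots,S_m$ are distinct and form such a family with probability $1-o(1)$. So in proving Theorem \ref{thm:main} we may generate $M$ in this way.

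Ford's definition is $\ec(M)=\sum_S(k-\rk S)a(S)$, where $a$ is determined by the equations $\sum_{T\subseteq S}a(T)=\#S-\rk S$. In a sparse paving matroid, a set that doesn't span is either independent, with $a=0$, or a nonbasis, with $a=1$ and rank $k-1$. So $\ec(M)=m$.

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (2) and (3)]
A component $Y$ of $X(M)$ determines $M$, and it is a component of the common zero locus of the nonbasis coordinates. So its codimension $i$ is at most $m$. Fix an order on the $k$-sets, and build a chain $G(k,n)=Y_0\supset\cdots\supset Y_i=Y$ as follows: intersect $Y_j$ with the first nonbasis hyperplane that doesn't contain it, and take a component containing $Y$. The hyperplanes are used in increasing order. By B\'ezout's theorem, each set of $i$ hyperplanes leads to at most $\deg G(k,n)$ varieties $Y$. This degree counts standard tableaux on a $k\times(n-k)$ rectangle, so it is at most $k^{k(n-k)}$.

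The probability that $X(M)$ has a component of codimension at most $m-t$ is therefore at most
\[(1+o(1))\,k^{k(n-k)}\sum_{i\le m-t}\binom Ni\Big/\binom Nm\le\exp(n^2\log n-cnt).\]
This gives (2). Part (3) follows, after enlarging $C$, because $\dim G(k,n)=d+n-1$.
\end{proof}

\subsection{Coordinates}

Fix a prime $q$ with $n^{20}\le q\le2n^{20}$, and let $\F=\F_q$. Two matrices over a ring $R$ are \defof{equivalent} if they differ by invertible row operations and by scaling columns by units. For $x\in R^d$, let $A(x)=[\,I\mid B\,]$ be the $k\times n$ matrix in which the first row and first column of $B$ consist of 1's and the other entries of $B$ are the coordinates of $x$. Different $x$'s give inequivalent matrices. We write $p_S(x)$ for $p_S(A(x))$, and $\dot A(v)=A(v)-A(0)$ for the linear part of $A$.

All but a fraction $O(n^2/q)$ of the $k\times n$ matrices over $\F$ are equivalent to some $A(x)$ with $x\in(\F^\times)^d$, and each such $x$ occurs equally often. So a property of equivalence classes which holds for almost all matrices also holds for almost all $x\in\F^d$.

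\begin{defn}
For $x\in\F^d$, let $Z(x)$ be the set of circuit-hyperplanes of the matroid of $A(x)$. A \defof{label} is a triple $\lambda=(S,u,c)$, where $S$ is a $k$-set, $u$ is a nonzero row vector with $uA(x)_S=0$, and $c$ is a nonzero vector supported on $S$ with $A(x)c=0$. We take $u$ and $c$ up to scalars. Each $S\in Z(x)$ has a unique label $(S,u_S,c_S)$, and the support of $c_S$ is $S$. Let $\Omega(x)$ be the set of labels with $S\notin Z(x)$.
\end{defn}

A label gives a linear form $\nabla_\lambda(v)=u\dot A(v)c$ on $\F^d$. For $S\in Z(x)$ we call it $\nabla_S$; it is a nonzero multiple of the differential of $p_S$ at $x$. The function $B\mapsto uBc$ on $k\times n$ matrices kills the tangent space to the equivalence class of $A(x)$, and this space and the image of $\dot A$ together span all matrices. It follows that $\nabla_\lambda\ne0$, and that any linear relation among the $\nabla_\lambda$'s also holds among the tensors $u\otimes c$.

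\subsection{Counting Solutions over a Finite Field}

Set
\[K=\exp(n^{1.92}),\qquad\gamma=n^{-0.05},\]
so that $K(1-\gamma)^{d/2}=o(1)$. Let $\alpha_x(v)$ be the fraction of $S\in Z(x)$ with $\nabla_S(v)=0$. The main theorem rests on the next two.

\begin{thm}
\label{thm:good}
There is a set $\GG$ containing almost all of $\F^d$ such that, for each $x\in\GG$:
\begin{enumerate}
\item $\#Z(x)=(1\pm n^{-4})N/q$, and $\#\Omega(x)\le n^2N/q^2$.
\item All but at most $K$ points $x'\in\GG$ have \[\#(Z(x)\cap Z(x'))\le\#Z(x)/q+n^{-4}N/q^2.\]
\item All but at most $K$ vectors $v\in\F^d$ have $|\alpha_x(v)-1/q|\le q^{-10}$.
\item For all but at most $q^{k/2}$ vectors $a\in\F^k$, the fraction of $S\in Z(x)$ with $u_S(a)=0$ is within $q^{-10}$ of $1/q$.
\item Every $x'\ne x$ in $\GG$ has $\#(Z(x)\cap Z(x'))\le(1-\gamma)\#Z(x)$, and every $v\ne0$ has $\alpha_x(v)\le1-\gamma$.
\end{enumerate}
\end{thm}

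Call a sequence $S_1,\ldots,S_m$ \defof{transversally realizable} if there is a $y\in\C^d$ at which the $p_{S_i}$ vanish and have independent differentials, and no other Pl\"ucker coordinate vanishes.

\begin{thm}
\label{thm:lift}
Uniformly for $x\in\GG$, almost all sequences in $Z(x)^{d-2}$ are transversally realizable.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
An initial segment of a transversally realizable sequence is again one: the $p_{S_i}$ are part of a local coordinate system at $y$, so we can perturb the later ones away from zero. So we may take $m=d-2$.

Let $\Xi$ be the number of $x\in\GG$ for which $Z(x)$ contains all of $S_1,\ldots,S_m$. By part (1) of Theorem \ref{thm:good}, $\EE\,\Xi=(1+o(1))q^2$. By parts (2) and (5),
\begin{align*}
\EE\,\Xi^2&=\sum_{x,x'\in\GG}\left(\frac{\#(Z(x)\cap Z(x'))}N\right)^m\\
&\le q^{2d}\left(\frac{1+2n^{-4}}{q^2}\right)^m+\bigl(1+K(1-\gamma)^m\bigr)\EE\,\Xi=(1+o(1))q^4.
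\end{align*}
So $\Xi\ge q^2/2$ with probability $1-o(1)$. Let $\mathcal B$ be the event that our sequence is not transversally realizable. Summing Theorem \ref{thm:lift} over $x$ gives $\EE(\Xi\,1_{\mathcal B})=o(q^2)$, and so $\Pr(\mathcal B)=o(1)$.
\end{proof}

We will define $\GG$ by three conditions, one in each of the next three sections, and each will hold for almost all $x$.

\section{Hyperplanes Spanned by Random Vectors}
\label{sec:energy}

The first condition is part (1) of Theorem \ref{thm:good} itself.

\begin{lem}
Almost all $x\in\F^d$ satisfy part (1) of Theorem \ref{thm:good}.
\end{lem}
\begin{proof}
Work with a uniformly random matrix. Any $j\le k$ given columns are dependent with probability $q^{j-k-1}(1+O(1/q))$. If $\#(S\cap S')\le k-3$, then conditioning on the common columns shows that $S$ and $S'$ are both nonbases with probability $q^{-2}(1+O(1/q))$. The remaining pairs are exponentially rare. By Chebyshev's inequality, almost all matrices have $(1\pm n^{-5})N/q$ nonbases.

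If a nonbasis of corank 1 is not a circuit-hyperplane, then it has a dependent subset of size $k-1$ or it spans another column. For a given $k$-set this has probability $O(n/q^2)$. Corank $j\ge2$ has probability $O(q^{-j^2})$ and gives $O(q^{2j-2})$ labels. So $\EE\,\#\Omega=O(nN/q^2)$, and Markov's inequality finishes the proof.
\end{proof}

Everything else in Theorem \ref{thm:good} comes from the fact that very few vectors lie on an unusual number of the hyperplanes spanned by a random configuration. Let $A$ be an $r\times w$ matrix. For a set $T$ of $r-1$ columns, write $u_T(a)=\det[\,A_T\mid a\,]$. Unless we say otherwise, $T$ is uniformly random.

\begin{defn}
For a matrix $A$ over $\F$ and a row vector $u\ne0$, let $\nu(u)=\Pr_T(uA_T=0)$, and let $\nu(0)=0$. For even $h$, the \defof{energy} of $A$ is
\[\En_h(A)=q^r\sum_{u_1+\cdots+u_h=0}\nu(u_1)\cdots\nu(u_h).\]
\end{defn}

Taking the $u_i$ to be $u$ and $-u$ alternately shows that
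\begin{equation}
\label{eq:atom}
q^r\nu(u)^h\le\En_h(A).
\end{equation}

\begin{lem}
\label{lem:list}
Suppose that $|f(T)|\le1$ for all $T$, that $f$ vanishes on dependent sets, and that $b_T\in\F$ are arbitrary. Then at most $\eta^{-h}\En_h(A)$ vectors $a\in\F^r$ satisfy
\[\bigl|\EE_T\,f(T)\bigl(1_{u_T(a)=b_T}-1/q\bigr)\bigr|\ge\eta.\]
\end{lem}
\begin{proof}
Let $\chi$ be a nontrivial additive character of $\F$. Since $1_{y=0}-1/q=q^{-1}\sum_{t\ne0}\chi(ty)$, the expectation has the form $\sum_ug(u)\chi(u(a))$ with $|g|\le\nu$. By orthogonality of characters, the $h$th powers of its absolute values, summed over $a$, come to at most $\En_h(A)$.
\end{proof}

\begin{prop}
\label{prop:energy}
Let $A$ be a uniformly random $r\times w$ matrix, where $(\log n)^{10}\le w\le n$, $r\ge\varepsilon w/2$, and $s=w-r>0$. If $\sqrt h\ge C_0(w/s)\log n$ for a suitable constant $C_0$, then for every $t>0$,
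\[\Pr\bigl(\En_h(A)>tq^{2h^2}\bigr)\le1/t+n^{-s}.\]
\end{prop}
\begin{proof}
Let $\mathcal A$ be the event that $uA$ has at least $s/2$ nonzero entries for every $u\ne0$. It fails with probability at most $q^r(wq)^{s/2}q^{-w}\le n^{-s}$. Choose $T_1,\ldots,T_h$ independently, and count the tuples of nonzero $u_i$ with $\sum u_i=0$ and $u_iA_{T_i}=0$ for all $i$, taking the count to be zero if $\mathcal A$ fails. It's enough to show that its expectation is at most $q^{2h^2-r}$.

Sort the tuples by a set $B\subseteq[h]$ indexing a basis of their span, and by the coefficients in the expressions $u_i=\sum_{b\in B}x_{ib}u_b$ for $i\notin B$. There are at most $2^hq^{h^2}$ types, each containing at most $q^{r\#B}$ tuples. For a given tuple let $y_i=u_iA$. The $y_b$ for $b\in B$ are independent and uniform, so they vanish on their sets $T_b$ with probability $q^{-(r-1)\#B}$. Condition on this. We claim that the remaining requirements hold with probability at most $2q^{1-r}$. This gives the total $2^hq^{h^2}q^h\cdot2q^{1-r}\le q^{2h^2-r}$.

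Suppose first that $h-\#B\ge\sqrt h$. Given the $y_b$, each $T_i$ with $i\notin B$ has to miss a set of size at least $s/2$. These events are independent, so together they have probability at most $e^{-cs\sqrt h}\le q^{-r}$.

Now suppose that $h-\#B<\sqrt h$. We have $\sum_{i\notin B}x_{ib}=-1$ for each $b$, so some $i\notin B$ has $x_{ib}\ne0$ for at least $\sqrt h-1$ values of $b$. Let $I$ be the intersection of the corresponding sets $T_b$. Then $y_i$ is uniform among the vectors vanishing on $I$, so it vanishes on $T_i$ with probability $q^{1-r}\EE\,q^{\#(T_i\cap I)}$. A given set of size $j$ lies in $T_b$ with probability at most $e^{-sj/w}$. Summing over the subsets of $T_i$ gives
\[\EE\,q^{\#(T_i\cap I)}\le\bigl(1+qe^{-(\sqrt h-1)s/w}\bigr)^r\le2.\qedhere\]
\end{proof}

\section{Correlated Configurations}

In this section we prove parts (2)--(4) of Theorem \ref{thm:good}. The idea is to reveal a configuration one column at a time. If its nonbases are correlated with a known family, then nearly every new column is confined to one of the short lists from Lemma \ref{lem:list}.

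Set $\eta=q^{-12}$, $h=2\lceil n^{0.21}\rceil$, and $i_0=k+\lceil n^{0.9}\rceil$. For an ordering $e_1,\ldots,e_n$ of $[n]$, write $W_i=\{e_1,\ldots,e_i\}$. Given a function $\Phi$ on $k$-sets, let $\Phi(W)$ be its average over the $k$-subsets of $W$, and $\Phi(W,e)$ its average over those containing $e$. Call an index $i>i_0$ \defof{weak} if $\Phi(W_i,e_i)<\eta/4$.

\begin{lem}
\label{lem:weak}
If $\Phi$ takes values in $[-1,1]$ and $\Phi([n])\ge\eta$, then at least a fraction $\eta^2/2$ of all orderings have only $O(\log n)$ weak indices.
\end{lem}
\begin{proof}
For a random ordering, $\Phi_i=\Phi(W_i)$ is a martingale as $i$ decreases from $n$ to $i_0$. Stop it if it ever drops to $\eta/2$ or below. Since
\[\Phi_i=\tfrac ki\Phi(W_i,e_i)+\bigl(1-\tfrac ki\bigr)\Phi_{i-1},\]
a weak index before stopping has $\Phi_{i-1}\ge(1+\varepsilon/2)\Phi_i$.

Let $\theta=1-(\varepsilon/(2+\varepsilon))^2$. For $a>0$ we always have $\max(b,0)^2\ge2ab-a^2$, and if $b\ge(1+\varepsilon/2)a$ we even have $\theta b^2\ge2ab-a^2$. So $\theta^j\max(\Phi_i,0)^2$ is a submartingale, where $j$ counts the weak indices passed so far. Its final value is at most 1 and has mean at least $\eta^2$, so it exceeds $\eta^2/4$ with probability at least $\eta^2/2$. When it does, the process was never stopped and $\theta^j>\eta^2/4$.
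\end{proof}

Call an ordering \defof{admissible} for $x$ if $\En_h(A(x)_{W_i})\le e^{\sqrt n}$ for $i_0\le i\le n$. By \eqref{eq:atom}, this forces $A(x)_{W_{i_0}}$ to have rank $k$. Our second condition on $\GG$ is that all but a fraction $\eta^2/4$ of the orderings be admissible for $x$. By Proposition \ref{prop:energy} and Markov's inequality, almost all $x$ satisfy it.

\begin{proof}[Proof of Theorem \ref{thm:good}, parts (2)--(4)]
Suppose that $x'\in\GG$ violates the inequality in (2). Then $\Phi=1_{Z(x)}\cdot(1_{Z(x')}-1/q)$ has mean at least $\eta$, so some ordering that is admissible for $x'$ has $O(\log n)$ weak indices. We describe $A(x')$ up to row operations. First give the ordering, the weak indices, and the reduced echelon form of the columns in $W_{i_0}$. There are at most $n!\,4^nq^{k(i_0-k)}$ choices. Then give the other columns in order.

A column with a weak index has $q^k$ possibilities. Consider any other column $a$, with index $i$. For $T\subseteq W_{i-1}$, let $f(T)$ be 1 if $T\cup\{e_i\}\in Z(x)$ and $T$ is independent in $A(x')$, and 0 otherwise. This function is determined by the columns we already have. Proper subsets of circuits are independent, so
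\[\Phi(T\cup\{e_i\})\le f(T)\bigl(1_{u_T(a)=0}-1/q\bigr).\]
The left side averages to at least $\eta/4$, so Lemma \ref{lem:list} leaves at most $(4/\eta)^he^{\sqrt n}\le e^{2\sqrt n}$ possibilities for $a$. Altogether there are $\exp(O(n^{1.9}\log n))\le K$ possibilities for $x'$.

For (3), work over $\F[\tau]$ with $\tau^2=0$, and write $A(x+\tau v)=A+\tau\dot A$. For $S\in Z(x)$, we have $\nabla_S(v)=0$ exactly when $p_S(A+\tau\dot A)=0$. If $v$ violates (3), then one of the two functions
\[\Phi(S)=\pm1_{Z(x)}(S)\bigl(1_{p_S(A+\tau\dot A)=0}-1/q\bigr)\]
has mean at least $\eta$. Choose an ordering as before, now admissible for $x$. Up to the row operations $\dot A\mapsto\dot A+gA$, there are $q^{k(i_0-k)}$ choices for $\dot A_{W_{i_0}}$. If $S=T\cup\{e_i\}\in Z(x)$, the equation $p_S(A+\tau\dot A)=0$ reads $u_T(\dot a_{e_i})=b_T$, where $b_T$ depends only on $A$ and the earlier columns of $\dot A$. So Lemma \ref{lem:list} applies again and gives the same count.

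For (4), consider the $(k-1)$-subsets $T$ of members of $Z(x)$. Each is independent and lies in just one $S\in Z(x)$, and $u_T$ is proportional to $u_S$. They form at least a fraction $1/q$ of all $(k-1)$-sets. Applying Lemma \ref{lem:list} to their indicator function leaves at most $q^{11h}e^{\sqrt n}\le q^{k/2}$ exceptions.
\end{proof}

\section{Rigidity}
\label{sec:rigid}

Part (5) of Theorem \ref{thm:good} says that most of the nonbases of a configuration are enough to determine it, both globally and to first order. We treat the two statements together. In this section $R$ is either $\F$ or $\F[\tau]$ with $\tau^2=0$, and a bar denotes reduction to $\F$. We first prove rigidity for a small minor and then put the other elements back one at a time. Set
\[w_0=\lceil(\log n)^{10}\rceil,\qquad h=2\lceil(\log n)^3\rceil,\qquad\beta=n^{-0.01}.\]

\subsection{Tame Matrices}

The matrices in this subsection are $r\times w$, where $w_0\le w\le n$ and both $r$ and $w-r$ are at least $\varepsilon w/2$. Note that $h^3=o(r)$.

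\begin{defn}
Let $c_0=\varepsilon^2/40$. A matrix $A$ over $\F$ is \defof{tame} if:
\begin{enumerate}
\item[(T1)] All but a fraction $n^{-5}$ of the $r$-sets of columns are bases.
\item[(T2)] For every column $e$ and every $y\notin\F a_e$, we have $\Pr_T(e\in T,\ u_T(y)\ne0)\ge c_0$.
\item[(T3)] $\En_h(A)\le q^{3h^2}$.
\end{enumerate}
\end{defn}

By (T2), a tame matrix has no zero column, and $\Pr_T(u_T(y)\ne0)\ge c_0$ for every $y\ne0$.

\begin{lem}
\label{lem:tame}
A uniformly random matrix is tame with probability $1-O(n^{-2})$.
\end{lem}
\begin{proof}
Markov's inequality gives (T1), and Proposition \ref{prop:energy} gives (T3). Except with probability $2^wq^{-r/2}$, every set of at most $r/2$ columns is independent. We deduce (T2) from this and (T1).

Choose a random $r$-set $B$ containing $e$, and if it is a basis, expand $y$ in it. Any two expansions that each use at most $r/5$ columns besides $e$ must coincide. So the bases giving such short expansions all contain some fixed column other than $e$, and they have total probability at most $r/w\le1-\varepsilon/2$. With probability at least $\varepsilon/3$, then, $B$ is a basis and the expansion uses more than $r/5$ columns of $B-\{e\}$. Removing a random element of $B-\{e\}$ shows that $\Pr(u_T(y)\ne0\mid e\in T)\ge\varepsilon/15$.
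\end{proof}

Let $A$ be tame, and let $\TT$ be a family of independent $(r-1)$-sets containing all but a fraction $2n^{-5}$ of all $(r-1)$-sets. In this paragraph and the next lemma, $T$ is uniform in $\TT$. Call $y\ne0$ \defof{biased} if $|\Pr(u_T(y)=0)-1/q|>q^{-4}$. By Lemma \ref{lem:list} there are at most $q^{4h^2}$ biased vectors. Let $\Sigma$ be the set of linear combinations of at most two of them, so that $\#\Sigma\le q^{9h^2}$. Call a subspace \defof{generic} if it meets $\Sigma$ only in 0.

\begin{lem}
\label{lem:generic}
Let $V$ be a generic subspace of dimension $j$, and let $c_1=c_0/2$.
\begin{enumerate}
\item If $j\le3$, then $\Pr(u_T|_V=0)=(1+o(1))q^{-j}$.
\item Suppose that $j\le2$. Let $A'$ be a matrix over $R$ reducing to $A$, with functionals $u'_T$, and let $b_1,\ldots,b_j\in R^r$ reduce to a basis of $V$. If $u'_T$ kills $b_1,\ldots,b_j$ and another vector $b$ with probability at least $(1-c_1)q^{-j}$, then $b$ is an $R$-linear combination of the $b_i$.
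\end{enumerate}
\end{lem}
\begin{proof}
For any subspace $V$ of dimension $j$, summing characters over $V$ gives
\[q^j\Pr(u_T|_V=0)=1+\sum_{[y]\in\PP(V)}\bigl(q\Pr(u_T(y)=0)-1\bigr).\]
This proves (1). Now let $j\le2$ and $y\notin V$. The space $V+\F y$ contains at most one biased line, since two would span a plane meeting $V$. By the same formula and (T2), $u_T$ vanishes on $V+\F y$ with probability at most $(1-c_0+o(1))q^{-j}$. So in (2) we must have $\bar b\in V$. After subtracting a combination of the $b_i$ we have $b=0$ or $b=\tau y$, and in the latter case the same argument gives $y\in V$.
\end{proof}

\subsection{Small Minors}

Let $A$ be an $r\times w_0$ matrix over $\F$, and $A'$ one over $R$. Say that $a\in\F^r$ is \defof{matched} with $a'\in R^r$ if $\bar a'\ne0$ and
\[\Pr\nolimits_T\bigl(u_T(a)=0,\ u'_T(a')\ne0\bigr)\le\beta/q.\]

The next result is an approximate form of the fundamental theorem of projective geometry. (One with different hypotheses appears in \cite{klos}.) Its proof uses the linearity test of Blum, Luby, and Rubinfeld \cite{blr}: if a map between finite abelian groups satisfies $g(t+t')=g(t)+g(t')$ for all but a fraction $\delta$ of pairs, then it agrees with a homomorphism at all but a fraction $O(\delta)$ of points.

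We need the following consequence. Suppose that $f_1,f_2,f_3:\F\to R$ satisfy $f_1(t)+f_2(t')=f_3(t+t')$ with probability $1-\delta$. For random $t_0,t_0',t$, the differences
\[f_1(t_0+t)-f_1(t_0),\quad f_2(t_0'+t)-f_2(t_0'),\quad f_3(t_0+t_0'+t)-f_3(t_0+t_0')\]
agree with probability $1-O(\delta)$. So for some $t_0$ the first of them, as a function of $t$, passes the test with probability $1-O(\delta)$. Since $q$ is prime, there are $\sigma,\sigma'\in R$ with $f_1(t)=\sigma t+\sigma'$ for all but a fraction $O(\delta)$ of $t$.

\begin{prop}
\label{prop:seed}
Suppose that $A$ and $\bar A'$ are tame, and that all but a fraction $3\beta$ of the vectors in $\F^r$ are matched with something. Then $A'$ is equivalent to $A$ over $R$.
\end{prop}
\begin{proof}
Let $\TT$ consist of the sets that are independent in both $A$ and $\bar A'$, and take $T$ uniform in $\TT$. For each matched $a$, choose a partner $\phi(a)$ depending only on the line through $a$, and define $\phi$ arbitrarily elsewhere. Let $z,a,b$ be independent uniform vectors in $\F^r$. We'll say ``usually'' to mean ``with probability $1-O(\beta)$.''

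\emph{Step 1: $\phi$ is spread out.} Fix $y\ne0$. The sets $T$ with $\bar u'_T(y)\ne0$ have probability at least $c_0/2$. Let $\xi(a)$ be the fraction of them with $u_T(a)=0$. Then $\xi(a)$ has mean $1/q$. Non-proportional functionals take independent values on $a$, so its variance is $O(\max\nu)$, which is $O(q^{3h-r/h})$ by \eqref{eq:atom}. If $a$ is matched with a vector reducing to $y$, then $\xi(a)=O(\beta/q)$. By Chebyshev's inequality this has probability at most $q^{-r/(2h)}$.

Since $h^3=o(r)$, it follows that $\bar\phi(a)$ usually avoids any given set of $q^{10h^2}$ vectors. So $\bar\phi(a)$ and $\bar\phi(b)$ are usually a basis of a plane that is generic for $\bar A'$. Of course $z,a,b$ are usually a basis of a subspace that is generic for $A$.

\emph{Step 2: $\phi$ preserves collinearity.} If $a$ is matched, then
\[\EE_b\Pr\nolimits_T\bigl(u_T(a)=u_T(b)=0,\ u'_T(\phi(a))\ne0\bigr)=O(\beta/q^2).\]
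The same holds for the pairs $(b,a)$ and $(a+b,b)$. By Markov's inequality and Lemma \ref{lem:generic}(1), it is usually true that $u'_T$ kills $\phi(a)$, $\phi(b)$, and $\phi(a+b)$ with probability at least $(1-c_1)q^{-2}$. So by Lemma \ref{lem:generic}(2), usually
\begin{equation}
\label{eq:collinear}
\phi(a+b)=\lambda\phi(a)+\mu\phi(b)
\end{equation}
for some $\lambda,\mu\in R$ depending on $a$ and $b$. By Step 1 for the pair $(a+b,b)$, $\lambda$ is usually a unit.

\emph{Step 3: $\phi$ is affine on lines.} For uniform $t\in\F$, apply \eqref{eq:collinear} to the pair $(a,-tz)$. We get functions $f_{z,a}:\F\to R$ such that $\phi(a-tz)$ is usually a unit times $\phi(a)-f_{z,a}(t)\phi(z)$.

Now choose $T$ as well, and put $t_a=u_T(a)/u_T(z)$, ignoring the event $u_T(z)=0$. When $z,a,b$ are a basis of a generic subspace, Lemma \ref{lem:generic}(1) shows that $(t_a,t_b)$ takes each value with probability $(1+o(1))q^{-2}$. So a statement usually holds for $(z,a,b,t_a,t_b)$ if and only if it usually holds with two independent uniform scalars in the last two places.

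Given $T$ and $z$, the vector $a-t_az$ is uniform in the kernel of $u_T$. Its joint distribution with $T$ is therefore at most $q$ times the uniform one. It is usually matched, so usually $u'_T(\phi(a-t_az))=0$, and hence
\begin{equation}
\label{eq:ratio}
u'_T(\phi(a))=f_{z,a}(t_a)\,u'_T(\phi(z)).
\end{equation}
Here $u'_T(\phi(z))$ is usually a unit, because $\bar\phi(z)$ is usually not biased. Apply \eqref{eq:ratio} to $a$, $b$, and $a+b$, and compare with \eqref{eq:collinear}. We find that for uniform $t,t'$, usually
\[f_{z,a+b}(t+t')=\lambda f_{z,a}(t)+\mu f_{z,b}(t').\]
By the linearity test, usually $f_{z,a}(t)=\sigma t+\sigma'$, where $\sigma$ and $\sigma'$ depend only on $z$ and $a$.

\emph{Step 4: the equivalence.} Put $\kappa_T=u'_T(\phi(z))/u_T(z)$. Then \eqref{eq:ratio} says that usually
\[u'_T\bigl(\phi(a)-\sigma'\phi(z)\bigr)=\sigma\kappa_Tu_T(a).\]
By Step 1, the vector on the left usually reduces to a nonzero vector that is not biased, so $\sigma$ is usually a unit. Let $\psi_z(a)=\sigma^{-1}(\phi(a)-\sigma'\phi(z))$.

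By averaging, we can fix $z$ and a basis $b_1,\ldots,b_r$ of $\F^r$ such that, for all but a fraction $O(r\beta)=o(1)$ of the sets $T$, $\kappa_T$ is a unit and $u'_T(\psi_z(b_i))=\kappa_Tu_T(b_i)$ for every $i$. Let $g$ be the linear map taking each $b_i$ to $\psi_z(b_i)$. Then $u'_T\circ g=\kappa_Tu_T$ for these $T$. By (T2), $\bar g$ has no kernel, so $g$ is invertible. For each column $e$, the vector $g^{-1}a'_e$ is killed by $u_T$ for all of these $T$ that contain $e$. Applying (T2) to its reduction, and then to what remains after subtracting a multiple of $a_e$, shows that it lies in $Ra_e$. The coefficient is a unit because $\bar a'_e\ne0$.
\end{proof}

\subsection{Putting the Elements Back}

Fix an ordering of $[n]$. For $w_0\le i\le n$, let $r_i=\lfloor ik/n\rfloor$ and
\[U_i=\{e_j:j>i,\ r_j>r_{j-1}\}.\]
Write $U=U_{w_0}$ and $W=W_{w_0}$, and call the columns not in $U\cup W$ \defof{spare}. If $U$ is independent in a $k\times n$ matrix $A$, let $A_i$ be the $r_i\times i$ matrix obtained by contracting $U_i$ and restricting to $W_i$. Let $A_i^*$ be a dual matrix, whose rows are a basis for the kernel of $A_i$. If $r_i=r_{i-1}$, then $A_i$ is $A_{i-1}$ with one new column. Otherwise $A_i^*$ is $A_{i-1}^*$ with one new column.

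Call the ordering \defof{regular} for $A$ if:
\begin{itemize}
\item $U$ is independent, and every $A_i$ and $A_i^*$ is tame.
\item Each new column spans a generic line for the matrix it is added to, where $\TT$ consists of all the independent sets of the appropriate size.
\item For both rings $R$ and every $r_{w_0}\times w_0$ matrix $B$ over $R$, the fraction of spare columns of $A/U$ that are matched, with respect to $A_{w_0}$ and $B$, exceeds the fraction of all vectors that are matched by at most $\beta$.
\end{itemize}

A fixed ordering is regular for almost all $A$. Indeed, the row spaces of $A_i$ and $A_i^*$ are uniformly distributed when they have the right dimensions. So by Lemma \ref{lem:tame} and the bound on $\#\Sigma$, the first two requirements fail with probability $O(n^{-2})$ at each step. For the third, condition on the columns in $U\cup W$. There are at least $\varepsilon n/2$ spare columns, and they are independent and uniform. Hoeffding's inequality bounds the probability of failure by $2q^{2w_0^2}e^{-\varepsilon\beta^2n}=o(1)$.

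Our third and last condition on $\GG$ is that at least $9/10$ of the orderings be regular for $A(x)$. Almost all $x$ satisfy it.

\begin{proof}[Proof of Theorem \ref{thm:good}, part (5)]
Let $A=A(x)$. Given a counterexample $x'$ or $v$, let $A'$ be $A(x')$ or $A(x+\tau v)$. It's enough to show that $A'$ is equivalent to $A$. Let $\Phi(S)$ be 1 if $p_S(A)=0$ and $p_S(A')\ne0$, and 0 otherwise. By part (1), $\Phi$ has mean at most $2\gamma/q$.

Choose an ordering at random. The average $\Phi_i$ of $\Phi$ over the sets with $U_i\subseteq S\subseteq U_i\cup W_i$ is a nonnegative martingale as $i$ decreases. By the maximal inequality, almost all orderings have $\Phi_i\le\beta/q$ for every $i$. Next consider the $k$-sets $U\cup T\cup\{e\}$ with $T\subseteq W$ and $e$ spare. By Markov's inequality, for almost all orderings $\Phi$ averages to at most $\beta^2/q$ on these sets, and at most a fraction $\beta$ of them are nonbases of $\bar A'$. Fix an ordering that has these properties and is regular for both $A$ and $\bar A'$.

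All but a fraction $2\beta$ of the spare columns of $A/U$ are now matched with the corresponding columns of $A'/U$. By regularity and Proposition \ref{prop:seed}, $A'_{w_0}$ is equivalent to $A_{w_0}$.

Suppose that $A'_{i-1}$ is equivalent to $A_{i-1}$. Dualizing just replaces each Pl\"ucker coordinate by the complementary one, up to a unit, so we may assume that $r_i=r_{i-1}$. Up to equivalence, $A_i=[\,A_{i-1}\mid a\,]$ and $A'_i=[\,A_{i-1}\mid a'\,]$. Since $\Phi_i\le\beta/q$, we have $\Pr(u_T(a)=0,\ u_T(a')\ne0)=O(\beta/q)$. Lemma \ref{lem:generic} gives $a'\in Ra$, and the coefficient is a unit because $\bar A'_i$ has no zero column. So $A'_i$ is equivalent to $A_i$, and we are done when $i$ reaches $n$.
\end{proof}

\section{Lifting to Characteristic Zero}
\label{sec:lift}

It remains to prove Theorem \ref{thm:lift}. Fix $x\in\GG$ and write $Z=Z(x)$. Set
\[\ell=\lceil n/\log n\rceil,\qquad J=n\sqrt{\log n},\]
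so that $n=o(J)$ and $\ell J=o(d)$. Although the theorem concerns $d-2$ equations, we start by imposing $d$.

\begin{lem}
\label{lem:basis}
For almost all $(S_1,\ldots,S_d)\in Z^d$, the forms $\nabla_{S_i}$ are a basis, and for every other $S\in Z$ the expansion of $\nabla_S$ in this basis has at most $\ell$ zero coefficients.
\end{lem}
\begin{proof}
For uniform $S\in Z$ and $\lambda\in\F^\times$, the mean of $\chi(\lambda\nabla_S(v))$ is $(q\alpha_x(v)-1)/(q-1)$. By Theorem \ref{thm:good}, its absolute value is at most $1-\gamma$ for $v\ne0$, and at most $q^{-9}$ with at most $K$ exceptions. By Fourier inversion, a sum of $t$ independent terms $\lambda\nabla_S$ takes any given value with probability at most $q^{-d}(1+K(1-\gamma)^t)+q^{-9t}$. So the expected number of ways to write a given form using exactly $t$ of the $\nabla_{S_i}$ is at most
\[3(d/q)^{d-t}\ \text{ if }t\ge d/2,\qquad2^{d+1}Kq^{-d/2}+(d/q^8)^t\ \text{ if }t<d/2.\]
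The sum over all $t\ge1$ is $O(1)$. Nontrivial relations come in families of $q-1$, so the $\nabla_{S_i}$ are dependent with probability $O(1/q)$. The sum over $\ell\le t\le d-\ell$ is $o(2^{-n})$, so almost always no $\nabla_S$ has an expansion with this many terms.

Finally we rule out short expansions. The same calculation with part (4) of Theorem \ref{thm:good} shows that the probability of a relation among at most $\ell$ of the $u_{S_i}$ is at most
\[\sum_{t=1}^\ell(dq)^t(q^{-k/2}+q^{-9t})=o(1).\]
Suppose there is no such relation. An expansion of $\nabla_S$ with fewer than $\ell$ terms gives $u_S\otimes c_S=\sum\lambda_iu_{S_i}\otimes c_{S_i}$ with the $u_{S_i}$ independent. Each $c_{S_i}$ that appears must then be proportional to $c_S$, and so $S_i=S$.
\end{proof}

The next lemma is where characteristic zero is essential. The Szemer\'edi--Trotter theorem, proved over $\C$ by T\'oth \cite{toth} and Zahl \cite{zahl}, says that for $H\ge2$ there are $O(P^2/H^3+P/H)$ lines containing at least $H$ of any $P$ given points in the plane. We need a weighted version.

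\begin{lem}
\label{lem:crowded}
Let $\mu$ be a probability measure on a finite subset of $\PP^2(\C)$ whose points all have mass at least $2^{-n}$. Call two distinct points $y,z$ \defof{crowded} if the line $L$ through them satisfies
\[\tfrac14J\max(\mu(y),\mu(z))\le\mu(L)\le2n^{-1/2}.\]
Then two independent samples from $\mu$ are crowded with probability $o(1)$, uniformly in $\mu$.
\end{lem}
\begin{proof}
Let $\zeta=(\log n)^{-1/4}$, and let $L^\circ$ be the set of points on $L$ with mass at most $4\mu(L)/J$. A crowded pair lies in $L^\circ$. If $\mu(L^\circ)<\zeta\mu(L)$ and $y\in L^\circ$, then $\mu(L^\circ)\le2\zeta\mu(L-\{y\})$. Summing over the lines through each $y$, we see that such lines contribute at most $2\zeta$.

Among the other lines, consider those with $t\le\mu(L^\circ)<2t$. With $H=\zeta J/8$, each point of $L^\circ$ has mass at most $t/H$. Keep each point $y$ independently with probability $\min(1,H\mu(y)/t)$. The number $P$ of points kept has $\EE P^2\le2(H/t)^2$, and each of our lines keeps at least $H/2$ points with probability at least $1/2$. So there are $O(1/(Ht^2)+1/t)$ of these lines, and they contribute $O(1/H+t)$. Summing over the powers of two between $2^{-n}$ and $2n^{-1/2}$ gives $O(n/H+n^{-1/2})=o(1)$.
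\end{proof}

Let $\DD\subseteq\Z_q^d$ be the set of $q$-adic points reducing to $x$. Let $\mathbf S$ be a sequence of $d-2$ members of $Z$ whose forms $\nabla_S$ are independent. By Hensel's lemma, their Pl\"ucker coordinates cut out a two-dimensional disc $Y(\mathbf S)\subseteq\DD$. Call $\mathbf S$ \defof{clean} if no other $S\in Z$ has $p_S$ vanishing identically on $Y(\mathbf S)$.

\begin{prop}
\label{prop:clean}
Almost all sequences in $Z^{d-2}$ are clean.
\end{prop}
\begin{proof}
Choose $(S_1,\ldots,S_d)$ uniformly among the sequences whose forms are a basis. By Lemma \ref{lem:basis}, it's enough to show that $(S_3,\ldots,S_d)$ is almost always clean. The $p_{S_i}$ have a unique common zero $y\in\DD$. Let $Z_y=\{S\in Z:p_S(y)=0\}$, and call its members other than the $S_i$ \defof{extras}. For each extra $S$, expand the differential $dp_S(y)$ in the basis $dp_{S_i}(y)$ over $\Z_q$. Let $I(S)$ be the set of indices where the coefficient is zero, and $\bar I(S)\supseteq I(S)$ the set where it is divisible by $q$. Let $e$ be the number of extras, and count them more finely by
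\[e_i=\#\{S:i\in I(S)\},\qquad\bar e_i=\#\{S:i\in\bar I(S)\},\]
\[e_{ij}=\#\{S:i\in I(S),\ j\in\bar I(S)\}.\]
If $(S_3,\ldots,S_d)$ is not clean, then some extra has $1,2\in I(S)$, and so $e_{12}\ge1$.

By Lemma \ref{lem:basis}, we almost always have $\sum_i\bar e_i\le\ell e$ and $\sum_{j\ne1}e_{1j}\le\ell e_1$. The distribution is invariant under permuting the $S_i$, and $\ell J=o(d)$, so we almost always have
\begin{equation}
\label{eq:typical}
\bar e_1,\bar e_2,\bar e_3\le n^{-1/2}e\qquad\text{and}\qquad e_{12},e_{13}\le e_1/J.
\end{equation}
Call the sequence \defof{bad} if \eqref{eq:typical} holds and $e_{12}\ge1$. In that case $e\ge e_1\ge J$, so a single unwanted nonbasis has forced many more. We show that bad sequences are rare.

Condition on $y$ and on $S_1,S_4,\ldots,S_d$. Let $Q$ be the two-dimensional quotient of the space of linear forms on $\F^d$ by $\nabla_{S_1},\nabla_{S_4},\ldots,\nabla_{S_d}$. Let $\mathcal X$ be the set of $S\in Z_y$ whose forms are nonzero in $Q$, and divide it into parallel classes according to their images there. Any two members of $\mathcal X$ from different classes complete our sequence to a basis with the same common zero $y$. So $(S_2,S_3)$ is uniform among such pairs.

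Reducing $dp_S(y)$ modulo $dp_{S_4}(y),\ldots,dp_{S_d}(y)$ maps $\mathcal X$ to $\PP^2(\Q_q)$. The coordinates involved generate a field that embeds in $\C$. Let $\mu$ be the image of the uniform measure on $\mathcal X$. For a bad sequence, $\#\mathcal X\ge e-\bar e_2\ge(1-n^{-1/2})e$. The number of members of $\mathcal X$ landing on the line through the images of $S_2$ and $S_3$ is at least $e_1-e_{12}\ge e_1/2$ and at most $\bar e_1+2$. The number landing on either of these two points is at most $1+\max(e_{12},e_{13})\le2e_1/J$. So the two points are crowded. Moreover, the classes of $S_2$ and $S_3$ have at most $1+\bar e_3$ and $1+\bar e_2$ members, so each is less than half of $\mathcal X$.

Say the largest class is a fraction $1-\sigma$ of $\mathcal X$. At least a fraction $\sigma$ of the pairs in $\mathcal X^2$ come from different classes. By Lemma \ref{lem:crowded}, the pairs giving bad sequences are at most a fraction $\kappa=o(1)$. If $\sigma<1/2$, they also avoid the largest class, so they are at most a fraction $\sigma^2$. The conditional probability of a bad sequence is therefore at most $\max(2\kappa,\sqrt\kappa)$.
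\end{proof}

We still have to dispose of the nonbases of $x$ that are not circuit-hyperplanes. Their Pl\"ucker coordinates may be singular at $x$, which is why we introduced labels.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Fix a point $\xi\in\DD$ whose coordinates are algebraically independent over $\Q$. For each clean $\mathbf S=(S_1,\ldots,S_{d-2})$, choose a pair $P$ of coordinates that completes the $\nabla_{S_i}$ to a basis. By Hensel's lemma, $Y(\mathbf S)$ is parametrized by convergent power series in these two coordinates. Let $y$ be its point with $y_P=\xi_P$.

The Zariski closure of $y$ over $\Q$ has dimension at least 2, and it lies in the common zero locus of the $p_{S_i}$, which is smooth of dimension 2 at $y$. So a polynomial over $\Q$ that vanishes at $y$ vanishes on an open subset of $Y(\mathbf S)$, and hence on all of it. In particular, the $S_i$ are the only members of $Z$ that are nonbases of $y$. If $y$ has no nonbasis outside $Z$, then embedding $\Q(y)$ in $\C$ shows that $\mathbf S$ is transversally realizable.

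So suppose that $S\notin Z$ is a nonbasis of $y$. Choose vectors $u,c$ over $\Z_q$, nonzero modulo $q$, such that $c$ is supported on $S$, $uA(y)_S=0$, and $A(y)c=0$. They reduce to a label $\lambda\in\Omega(x)$. Extend the two partial derivatives on $\Q(\xi_P)$ to derivations $\partial_1,\partial_2$ of the field $\Q_q$. The vectors $\partial_1y$ and $\partial_2y$ are independent and are killed by each $dp_{S_i}(y)$, so they span the common kernel. Differentiating $A(y)c=0$ and multiplying by $u$ gives $u\dot A(\partial_jy)c=0$. So the form $v\mapsto u\dot A(v)c$ is a combination of the $dp_{S_i}(y)$. The coefficients lie in $\Z_q$, since these differentials are independent modulo $q$. As $\nabla_\lambda\ne0$, some index $i$ has a unit coefficient. So $\nabla_\lambda$, the $\nabla_{S_j}$ for $j\ne i$, and the coordinates in $P$ form a basis.

We claim that $\mathbf S$ is determined by $i$, $P$, $\lambda$, and the $S_j$ for $j\ne i$. Suppose that $\mathbf S'$ gives the same data, through $y'$, $u'$, and $c'$. If $y\ne y'$, write $y-y'=q^av$ with $a\ge1$ and with the reduction $\bar v$ nonzero. Then $\bar v_P=0$, and Taylor's formula gives $\nabla_{S_j}(\bar v)=0$ for $j\ne i$. Also $uA(y)c'=0=uA(y')c'$, so $\nabla_\lambda(\bar v)=0$. This is impossible, and so $y=y'$. Then $S'_i$ is a nonbasis of $y$ belonging to $Z$, and it differs from the $S_j$ with $j\ne i$. So it is $S_i$, which proves the claim.

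The number of clean sequences that are not transversally realizable is therefore at most
\[d^3\,\#\Omega(x)\,(\#Z)^{d-3}=O(n^8/q)\,(\#Z)^{d-2}.\]
Together with Proposition \ref{prop:clean}, this proves the theorem.
\end{proof}

The one step that needs two spare dimensions is Proposition \ref{prop:clean}. To reach Nelson's value $d-1$, one would have to show that $e_1$ itself is almost always zero. An incidence bound like Lemma \ref{lem:crowded} can't do this alone: in a large finite subgroup of an elliptic normal curve in $\PP^{d-1}$, most sets of $d-1$ points span a hyperplane containing one more. It also remains open whether the error term in Theorem \ref{thm:main}(2) can be removed, so that every component of a random matroid variety has the expected codimension.

\begin{thebibliography}{KLOS20}

\bibitem[AC08]{aco}
D.~Achlioptas and A.~Coja-Oghlan, \emph{Algorithmic barriers from phase transitions}, Proc. 49th IEEE FOCS (2008), 793--802.

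\bibitem[AM06]{am}
D.~Achlioptas and C.~Moore, \emph{Random $k$-SAT: two moments suffice to cross a sharp threshold}, SIAM J. Comput. \textbf{36} (2006), 740--762.

\bibitem[BLR93]{blr}
M.~Blum, M.~Luby, and R.~Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993), 549--595.

\bibitem[For15]{ford}
N.~Ford, \emph{The expected codimension of a matroid variety}, J. Algebraic Combin. \textbf{41} (2015), 29--47; arXiv:1309.0460.

\bibitem[KLOS20]{klos}
J.~Koll\'ar, M.~Lieblich, M.~Olsson, and W.~Sawin, \emph{Topological reconstruction theorems for varieties}, arXiv:2003.04847.

\bibitem[LM24]{lm}
E.~Liwski and F.~Mohammadi, \emph{Irreducibility, smoothness, and connectivity of realization spaces of matroids and hyperplane arrangements}, arXiv:2410.22175.

\bibitem[Mn\"e88]{mnev}
N.~E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

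\bibitem[Nel18]{nelson}
P.~Nelson, \emph{Almost all matroids are nonrepresentable}, Bull. Lond. Math. Soc. \textbf{50} (2018), 245--248; arXiv:1605.04288.

\bibitem[NvdP18]{nvdp}
P.~Nelson and J.~van der Pol, \emph{Doubly exponentially many Ingleton matroids}, SIAM J. Discrete Math. \textbf{32} (2018); arXiv:1710.01924.

\bibitem[RBG01]{rbg}
L.~R\'onyai, L.~Babai, and M.~K. Ganapathy, \emph{On the number of zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc. \textbf{14} (2001), 717--735.

\bibitem[T\'ot15]{toth}
C.~D. T\'oth, \emph{The Szemer\'edi--Trotter theorem in the complex plane}, Combinatorica \textbf{35} (2015), 95--126.

\bibitem[Zah15]{zahl}
J.~Zahl, \emph{A Szemer\'edi--Trotter type theorem in $\mathbb{R}^4$}, Discrete Comput. Geom. \textbf{54} (2015), 513--572.

\end{thebibliography}

\end{document}
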